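\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\na}{\nabla}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\tO}{\widetilde O}

\title[Non-uniqueness for the Landau equation]{Non-uniqueness below $L^{3/2}$ for the Landau equation with nearly Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially homogeneous Landau equation in $\R^3$, for one species and without forcing. For every $p<3/2$ we construct a radial interaction potential and an initial datum in $L^p(\R^3)$ that admit a continuum of H-solutions. The potential is comparable to the Coulomb potential, and equal to it outside a family of arbitrarily thin spherical shells. The proof reduces the equation, by an entropy argument, to a system of ordinary differential equations for the temperatures of infinitely many cold beams. The case of the exact Coulomb potential remains open.
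\end{abstract}

\maketitle

\section{Introduction}
Landau's kinetic equation models the grazing collisions between the particles of a plasma. If the density $f=f(t,v)\ge0$ depends only on time and on the velocity $v\in\R^3$, it takes the form
\begin{align}\label{landau}
\partial_t f=Q(f,f),
\end{align}
\begin{align}\label{Q}
Q(f,f):=\operatorname{div}\int_{\R^3}\frac{\Lambda(|v-w|)}{|v-w|}\,\Pi(v-w)\big(f(w)\na f(v)-f(v)\na f(w)\big)\,dw,
\end{align}
where $\Pi(z):=\mathrm{Id}-z\otimes z/|z|^2$. The function $\Lambda$ plays the role of the Coulomb logarithm, and Coulomb interactions correspond to $\Lambda\equiv1$. For every positive $\Lambda$ the equation is invariant under translations and rotations, conserves mass, momentum and energy, dissipates entropy, and has the Maxwellians as equilibria. When $\Lambda\equiv 1$ one has
$$
Q(f,f)=A[f]:\na^2f+8\pi f^2,\qquad A[f]:=\big(|\cdot|^{-1}\Pi\big)*f .
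$$
This resembles the semilinear heat equation $\partial_tf=\Delta f+f^2$. The critical space of the latter is $L^{3/2}(\R^3)$, and its solutions are not unique in $L^p$ for $p<3/2$ \cite{HW}.

We summarize what is known for $\Lambda\equiv1$, leaving aside the spatially inhomogeneous problem. The existence theory provides (i) global weak solutions, called H-solutions, for all data with finite mass, energy and entropy \cite{V,D}, (ii) global smooth solutions for regular data \cite{GS}, and (iii) solutions that are smooth at positive times for finite entropy data with enough moments \cite{DGGL,Ji}. Uniqueness was proved by Fournier \cite{F} in the class $L^1(0,T,L^\infty)$, and by Chern and Gualdani \cite{CG} in the class $L^\infty(0,T,L^p)$, $p>3/2$, for weighted $L^2$ data with high moments. Well-posedness is now known for data in weighted $L^p$ with $p>3/2$ \cite{GL,GGL} and with $p=3/2$ \cite{GGL,GSun}. See also \cite{HJL} for Sobolev spaces at the critical scaling and \cite{Tab} for weak-strong uniqueness.

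Uniqueness for data in $L^p$ with $p<3/2$, and with it the uniqueness of H-solutions, is listed as open in \cite{GSun}. In \cite{GGN} it is asked whether the exponent $3/2$ belongs to the equation or only to the available proofs. The negative results in the literature concern other models: very weak steady states of the Krieger--Strain equation below $L^{6/5}$ \cite{GGN}, a Landau-type equation with an added rough drift \cite{Lu}, and the inhomogeneous hard sphere Boltzmann equation \cite{OAI}.

In this paper we show that uniqueness fails in the whole range $p<3/2$ for operators (\ref{Q}) that coincide with the Coulomb operator at all relative speeds outside an arbitrarily small set.

\begin{theo}\label{main}
Let $1<p<3/2$. There are $C_p,\delta_p>0$ such that, for every $\delta\in[0,\delta_p]$ and every sufficiently small $s>0$, there exist
\begin{itemize}
\item a function $\Lambda\in C^\infty(0,\infty)$ with $1\le\Lambda\le C_p$, $\Lambda=1$ on $[s,\infty)$, and
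\begin{align}\label{close}
\big|\{r\le\rho:\Lambda(r)\ne1\}\big|\le 5s\rho^{1+\delta}\quad(\rho>0),\qquad \sup_{r>0}r^{n(1+\delta)}|\Lambda^{(n)}(r)|<\infty\quad(n\ge1),
\end{align}
\item a positive function $f_{in}\in L^1\cap L^p(\R^3)$, smooth outside the origin and with Gaussian decay,
\end{itemize}
with the following property. For every $T>0$, equation (\ref{landau})-(\ref{Q}) has a continuum of global H-solutions with initial datum $f_{in}$, no two of which agree on $[0,T]$.
\end{theo}

These solutions conserve mass, momentum and energy, and they satisfy the entropy inequality with the full entropy production. For $\delta=0$ the kernel and all its derivatives obey the same scale invariant bounds as the Coulomb kernel, with other constants. For $\delta>0$ the difference between the two kernels is arbitrarily small in $L^q(\R^3)$ for each $1\le q<3+\delta$, while the Coulomb kernel itself is not in $L^3_{loc}$. Hence uniqueness of H-solutions cannot be proved for any $p<3/2$ by an argument that tolerates either kind of perturbation.

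Theorem \ref{main} does not settle the case $\Lambda\equiv1$, since the perturbation is not small in $L^\infty$. Our potentials do not satisfy the hypothesis of \cite{GS}, and we do not prove that the solutions are smooth, or stay in $L^p$, at positive times.

The initial datum is a chain of narrow Maxwellians, or cold beams, accumulating at the origin. They are grouped in stages, each made of a heavy beam and a light one. Collisions inside a beam keep it Maxwellian, and collisions with the other beams heat it. We raise $\Lambda$ on two thin shells per stage. The first shell heats the light beam quickly, provided the heavy beam of the same stage is still cold. The second is reached only after the light beam has widened, and then it heats the heavy beam of the next, larger, stage. So a cold stage makes the next one hot, and a hot stage leaves the next one cold. Since there is no first stage, both alternating patterns are compatible with the same datum. The stage at distance $r$ from the origin has mass of order $r^\beta$. We need $\beta<1$ to control the heating due to the larger stages, and this is compatible with $f_{in}\in L^p$ exactly when $p<3/2$.

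The slow heating of a single concentrated Maxwellian was analyzed for $\Lambda\equiv1$ by Gualdani and Winter \cite{GW}. Here there are infinitely many beams and no regularity theory, so we use only the entropy inequality. The argument is in the spirit of the relative entropy method \cite{Y} and of the matching of upper and lower bounds for the dissipation in \cite{SS}. The idea of programming a self-similar circuit into a modified nonlinearity goes back to Tao's work on an averaged Navier--Stokes equation \cite{Tao}.

Section \ref{sec:known} collects standard facts on H-solutions, and Section \ref{sec:chain} defines the potential and the data. In Section \ref{sec:est} we prove entropy and energy estimates, from which we derive the equations for the temperatures in Section \ref{sec:ode}. Theorem \ref{main} is proved in Section \ref{sec:switch}.

\section{Standard results}\label{sec:known}
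In this section $\Lambda\ge1$ is any bounded smooth function on $(0,\infty)$. We write
$$
z=v-w,\quad \alpha=\frac{\Lambda(|z|)}{|z|},\quad F=f(v)f(w),\quad \tn=\na_v-\na_w,\quad \cD\varphi=\Pi(z)\big(\na\varphi(v)-\na\varphi(w)\big),
$$
and $\gamma_\theta(v)=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta}$, with $\gamma_0$ the Dirac mass. The entropy is $H(f)=\int f\ln f$. The entropy production equals $\frac12\iint\alpha F|\cD\ln f|^2$ for smooth positive $f$, and in general
\begin{align}\label{Dvar}
D(f):=\sup\Big\{\iint\alpha F\Big(-\tn\cdot(\Pi\xi)-\frac12|\xi|^2\Big)\,dvdw\ :\ \xi\in C_c^\infty(\{v\ne w\};\R^3)\Big\}.
\end{align}
Note that $\Pi\tn\alpha=0$, because $\alpha$ is radial. By the Riesz representation theorem, $D(f)$ is finite if and only if $\Pi\tn F=\sqrt F\cJ$ on $\{v\neq w\}$ for a field $\cJ\in L^2(\alpha\,dvdw)$ that vanishes where $F=0$. In that case $\cJ=2\Pi\tn\sqrt F$ and $D(f)=\frac12\iint\alpha|\cJ|^2$.

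Let $f_{in}\ge0$ have finite mass, energy and entropy. Following Villani \cite{V}, an \emph{H-solution} is a weakly continuous curve $f:[0,\infty)\to L^1(\R^3)$ of nonnegative functions, with locally bounded energy, such that for all $t\ge0$ and $\varphi\in C_c^\infty(\R^3)$
\begin{gather}
H(f(t))+\int_0^tD(f)\,dt'\le H(f_{in}),\label{Hthm}\\
\int f(t)\varphi-\int f_{in}\varphi=-\frac12\int_0^t\iint\alpha\sqrt F\cJ\cdot\cD\varphi\,dvdwdt'.\label{weak}
\end{gather}

\begin{lemma}[Test functions]\label{lem:test}
Let $f$ be an H-solution. Then (\ref{weak}) holds for every smooth $\varphi$ with bounded Hessian, and for almost every $t$
\begin{align}\label{CS}
\Big|\frac{d}{dt}\int f\varphi\Big|\le D(f)^{1/2}\Big(\frac12\iint\alpha F|\cD\varphi|^2\Big)^{1/2}.
\end{align}
In particular mass, momentum and energy are conserved. If $\varphi\in C_c^\infty$, and $\kappa=\kappa(|z|)$ is smooth, vanishes near $0$ and equals $1$ near infinity, then
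\begin{align}\label{far}
-\frac12\iint\kappa\alpha\sqrt F\cJ\cdot\cD\varphi=\iint\kappa\alpha F\Big(\Pi:\na^2\varphi(v)-\frac{4z\cdot\na\varphi(v)}{|z|^2}\Big).
\end{align}
\end{lemma}
\begin{proof}
Smooth truncations of $\varphi$ at large velocities have uniformly bounded Hessian. They therefore satisfy $\alpha|\cD\varphi|^2\le C|z|$, and dominated convergence applies. Inequality (\ref{CS}) is Cauchy--Schwarz. For (\ref{far}), integrate by parts and use $\tn\cdot\Pi=-4z/|z|^2$ and the symmetry in $(v,w)$.
\end{proof}

For $0<\nu<1$ let $Q_\nu$ be the operator (\ref{Q}) with $\Lambda$ multiplied by a cut-off in $C_c^\infty((0,\infty);[0,1])$ that equals $1$ on $[\nu,1/\nu]$. Consider
\begin{align}\label{reg}
\partial_tf=Q_\nu(f,f)+\nu\Delta f .
\end{align}
This is a uniformly parabolic McKean--Vlasov equation with smooth bounded kernels. It has a unique solution, and $\int f(t)\varphi$ depends continuously on the datum in $L^1_2:=L^1((1+|v|^2)dv)$ for each $\varphi\in C_c^\infty$; see \cite{Sz}. The solution is smooth for $t>0$ and satisfies (\ref{Hthm}) with the entropy production of $Q_\nu$.

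\begin{lemma}[Approximation]\label{lem:comp}
Let $\nu_n\to0$, and let $f^n$ solve (\ref{reg}) with $\nu=\nu_n$ and datum $f^n_{in}$. Assume that $f^n_{in}\to f_{in}$ in $L^1_2$ and $H(f^n_{in})\to H(f_{in})$. Then, along a subsequence, $f^n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$, where $f$ is an H-solution with datum $f_{in}$.
\end{lemma}
\begin{proof}
This is the argument of \cite{V}. Energy, entropy and the time integral of the entropy production are bounded on bounded time intervals. By (\ref{CS}), with the extra term $\nu_n\int f^n\Delta\varphi$, the functions $\int f^n(t)\varphi$ are equicontinuous. The Dunford--Pettis and Ascoli theorems give the subsequence. Inequality (\ref{Hthm}) follows from the lower semicontinuity of $H$, from (\ref{Dvar}) and from Fatou's lemma. In (\ref{weak}) write $1=\kappa+(1-\kappa)$ with $\kappa=1$ for $|z|\ge\rho$. The first part converges by (\ref{far}). The second is $O(\sqrt\rho)$, for $f$ and uniformly for $f^n$, because $\alpha|\cD\varphi|^2\le C|z|$. Let $\rho\to0$.
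\end{proof}

\begin{lemma}[Equilibria]\label{lem:max}
Let $g$ be a probability measure on $\R^3$ such that $\iint\tn\cdot(\Pi\xi)\,dg\,dg=0$ for all $\xi\in C_c^\infty(\{v\ne w\};\R^3)$. Then $g=\gamma_\theta(\cdot-a)$ for some $a\in\R^3$ and $\theta\ge0$.
\end{lemma}
\begin{proof}
Taking $\xi=\varphi(v,w)\,b\times z$ with $b\in\R^3$, we see that $g\otimes g$ is invariant under the maps that rotate $v-w$ and fix $v+w$. These are linear isometries of $\R^6$, so the same is true with $g$ replaced by the smooth positive density $g*\gamma_1$. By Boltzmann's characterization of collision invariants, $g*\gamma_1$ is a Maxwellian. Now take Fourier transforms.
\end{proof}

We will also use Young's inequality in the form
\begin{align}\label{young}
fg\le\big(f\ln(f/G)-f+G\big)+G(e^g-1),\qquad f\ge0,\ G>0,\ g\in\R .
\end{align}

\section{The chain of cold beams}\label{sec:chain}
Since $p<3/2$, we can fix $\beta\in(\frac12,1)$ and $\delta_p\in(0,\frac14]$ such that
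\begin{align}\label{beta}
\beta p>3(1+\delta_p)(p-1).
\end{align}
Next we fix $\lambda\ge10$ with $\lambda^{1-\beta}\ge2$, larger than the absolute constant of Lemma \ref{lem:switch} below. Let $\delta\in[0,\delta_p]$ and $0<s<\frac1{10}$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\beta,\delta,\lambda$, but never on $s$.

Fix a unit vector $e$. For $j\in\Z$ let $\rho_j:=\lambda^{-\lfloor j/2\rfloor}$, and define the center and the mass of the $j$-th beam by
$$
x_j:=3\rho_je,\quad m_j:=\lambda^{-4}\rho_j^\beta\quad(j\text{ even}),\qquad\qquad x_j:=\rho_je,\quad m_j:=\rho_j^\beta\quad(j\text{ odd}).
$$
Stage $k$ consists of the light beam $2k$ and the heavy beam $2k+1$. Let $B_j:=B(x_j,\rho_j/10)$. The doubled balls $2B_j$ are disjoint. Let $\chi_j$ be rescaled copies of one smooth cut-off with values in $[0,1]$, equal to $1$ on $B_j$ and supported in $2B_j$.

The distances $d_j:=|x_j-x_{j+1}|$ are $d_{2k}=2\lambda^{-k}$ and $d_{2k-1}=(\lambda-3)\lambda^{-k}$. Only neighbors realize them:
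\begin{align}\label{nonres}
\text{if }i<j\text{ and }|x_i-x_j|=d_l,\text{ then }l=i\text{ and }j=i+1 .
\end{align}
Indeed, if $i$ is in stage $k$ and $j$ is not, then $\lambda^k|x_i-x_j|$ lies in $[0.7,1)$ for $i$ odd and in $[2.7,3)$ for $i$ even. The only $l$ with $\lambda^kd_l$ in one of these intervals is $l=2k+1$.

The widths of the beams and of the shells are given by
$$
\sigma(r):=s\min(r,1)^{1+\delta},\qquad\sigma_j:=\sigma(\rho_j).
$$
Fix $\eta\in C_c^\infty((-1,1);[0,1])$ with $\eta=1$ on $[-\frac12,\frac12]$. Our potential is
\begin{align}\label{Lambda}
\Lambda(r):=1+\sum_{j\ge s^{-1/2}}\eta_j\Big(\frac{r-d_j}{\sigma_{j+1}}\Big),\qquad
\eta_j(y):=\begin{cases}\lambda^{5}\,\eta(y),&j\text{ even},\\ \lambda^{30}\,\eta(y-2),&j\text{ odd}.\end{cases}
\end{align}
The terms have disjoint supports, and the $j$-th one is supported in an interval of length $2s\rho_{j+1}^{1+\delta}$ contained in $[\rho_{j+1},\lambda\rho_{j+1}]$. So, for small $s$, the function $\Lambda$ has all the properties listed in Theorem \ref{main}, with $C_p=1+\lambda^{30}$.

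We need a family of data, indexed by sequences $c=(c_j)_{j\ge0}$ with $\lambda^{-4}\le c_j\le2\lambda^8$. Define $f^c_{in}:=e^{\psi_0}$, where
\begin{gather*}
\psi_0:=\sum_{j\ge0}\chi_j\ln\big(m_j\gamma_{c_j\sigma_j^2}(v-x_j)\big)+\Big(1-\sum_{j\ge0}\chi_j\Big)\omega,\\
\omega(v):=(\beta-3)\ln|v|-s^{-2}\big(|v|^{-2\delta}+|v|^2\big).
\end{gather*}
Thus $f^c_{in}$ is exactly Maxwellian on each $B_j$, $j\geq0$. To state its properties, write $\sigma=\sigma(|v|)$ and set
$$
\Phi(v):=\frac{|v-x_j|^2}{\sigma_j^2}\ \text{ on }B_j,\ j\ge0,\qquad\qquad\Phi(v):=\frac{|v|^2}{\sigma^2}\ \text{ elsewhere}.
$$

\begin{lemma}\label{lem:data}
There is $b>0$, independent of $s$ and $c$, such that, uniformly in $c$,
\begin{gather}
|\na^2\psi_0|\lesssim\sigma^{-2},\qquad|\na\psi_0|^2\lesssim\Phi\sigma^{-2},\qquad f^c_{in}\lesssim|v|^\beta\sigma^{-3}e^{-2b\Phi},\label{data1}\\
\int_{|v|\le r}f^c_{in}e^{b\Phi}\,dv\lesssim\min(r,1)^\beta\qquad(r>0).\label{data2}
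\end{gather}
For fixed $s$, the functions $f^c_{in}$ are bounded in $L^p$ uniformly in $c$.
\end{lemma}
\begin{proof}
On $B_j$ the bounds (\ref{data1}) are clear. Outside the balls $B_j$ we have $\Phi\ge1$ and
$$
-2\Phi\le\omega-(\beta-3)\ln|v|\le-\Phi,\qquad|v||\na\omega|+|v|^2|\na^2\omega|\lesssim\Phi .
$$
On $2B_j\setminus B_j$ the logarithm of the Maxwellian satisfies the same derivative bounds, and it equals $(\beta-3)\ln|v|+\frac32\ln\Phi+O(1)$ minus a term comparable to $\Phi$. This proves (\ref{data1}).

By (\ref{data1}), the integral of $f^c_{in}e^{b\Phi}$ over $B_j$ is $O(\rho_j^\beta)$. Elsewhere $f^c_{in}e^{b\Phi}\lesssim|v|^{\beta-3}e^{-b\Phi/2}$ and $\Phi\ge|v|^2$. This gives (\ref{data2}). Finally, for $r\le1$,
$$
\int_{r/2\le|v|\le r}(f^c_{in})^p\lesssim r^\beta\big(r^\beta\sigma(r)^{-3}\big)^{p-1}=s^{-3(p-1)}r^{\beta p-3(1+\delta)(p-1)},
$$
which is summable over dyadic $r$ by (\ref{beta}).
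\end{proof}

\section{Relative entropy and localized energy estimates}\label{sec:est}
Let $f$ be \emph{any} H-solution with datum $f^c_{in}$, and let $k\ge1/s$. We study $f$ at the scale of stage $k$. In this section and the next, we replace $f$ by
\begin{align}\label{rescale}
\lambda^{-k(3-\beta)}f\big(\lambda^{-k(3-\beta)}t,\lambda^{-k}v\big),
\end{align}
which is an H-solution for the potential $\Lambda(\lambda^{-k}\,\cdot)$, and we keep the same notation. The beams are now indexed by $j\ge-2k$, with the same $x_j,m_j,\rho_j,\chi_j$ as before and with $c_{j+2k}$ in place of $c_j$. The width function becomes
$$
\sigma(r)=\eps\min(r,\lambda^k)^{1+\delta},\qquad\eps:=s\lambda^{-\delta k}\le s .
$$
The rescaled datum $f_{in}=e^{\psi_0}$ satisfies (\ref{data1}), and it satisfies (\ref{data2}) with $\min(r,\lambda^k)^\beta$ on the right. We consider times $0\le t\le\eps^2$. We always assume that $s$ is small. All estimates are uniform in $k$, $c$ and $f$.

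Let $\ell:=\ln(1/\eps)$, and let $R$ be the smallest integer power of $\lambda$ with $R^{1-\beta}\ge\ell^3$. Since $\ell\lesssim k$ and $\beta>\frac12$,
\begin{align}\label{Rell}
R\ll\lambda^k,\qquad R^{-\beta}\ell\le R^{\beta-1}\ell\le\ell^{-2}.
\end{align}
We follow individually the beams in the window
$$
W:=\{j:\ R^{-1}\le\rho_j\le R\}.
$$
We write $A\pl B$, or $A=\tO(B)$, when $|A|\le C\ell^CB$. For instance $R\pl1$ and $\#W\pl1$.

We first bound the entropy production with a logarithmic loss. The stages outside $B(0,5R)$ may carry an arbitrarily large mass, so we use a reference density that agrees with $f_{in}$ there. Let $\zeta(v)=\zeta_0(|v|/R)$, where $\zeta_0$ is smooth and nondecreasing, $\zeta_0=0$ on $[0,4]$ and $\zeta_0=1$ on $[5,\infty)$. The annulus $4R\le|v|\le7R$ meets none of the balls $2B_j$. Set
$$
L:=(\beta-3)\ln R,\qquad\psi:=L+\zeta^4(\psi_0-L),\qquad G:=e^\psi .
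$$
Since $\psi_0-L\le-\Phi$ on that annulus, (\ref{data2}) gives (taking $b\le1$)
\begin{align}\label{Gint}
\int_{|v|\le r}Ge^{b\zeta^4\Phi}\lesssim\min(r,\lambda^k)^\beta\qquad(r\ge R).
\end{align}
Summing (\ref{data1}) and (\ref{data2}) over dyadic annuli, we also find
\begin{align}\label{entin}
\int_{|v|\le r}f_{in}(\psi_0-\psi)\le\int_{|v|\le r}f_{in}(\psi_0-L)_+\lesssim r^\beta\ell\qquad\Big(\frac1{\lambda R}\le r\le5R\Big).
\end{align}

\begin{prop}\label{prop:rough}
For $0\le t\le\eps^2$,
\begin{align}\label{rough}
\int_0^{\eps^2}D(f)\,dt'\lesssim R^\beta\ell,\qquad\int\frac{f(t,w)}{R+|w|}\,dw\lesssim\ell^{-2},\qquad\Big|\int(f(t)-f_{in})\psi\Big|\lesssim\ell^{-3}.
\end{align}
\end{prop}
\begin{proof}
We claim that
\begin{align}\label{pair}
\alpha|\cD\psi|^2\lesssim\frac{q(v)+q(w)}{|v|+|w|},\qquad q:=\frac{\zeta^4\Phi}{\sigma^2}.
\end{align}
We have $\na\psi=\zeta^3Y$ with $Y=\zeta\na\psi_0+4(\psi_0-L)\na\zeta$, and $|Y|^2\lesssim\Phi\sigma^{-2}$, $|\na Y|\lesssim\sigma^{-2}$. If $|z|\ge(|v|+|w|)/100$, the bound on $Y$ gives (\ref{pair}). If $v$ and $w$ lie in the same ball $B_j$, then $\cD\psi=0$, because $\na^2\psi$ is a constant multiple of the identity on $B_j$. In the remaining case $|v|\approx|w|$, and $\Phi\approx|v|^2/\sigma^2$ at both points. Then
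$$
|\cD\psi|\lesssim|z|\sigma^{-2}\big(\zeta^2(v)+\zeta^2(w)\big),
$$
and (\ref{pair}) follows again.

Define
$$
\cH(t):=\int\big(f\ln(f/G)-f+G\big)\,dv\ge0,\qquad X(t):=\frac12\int_0^t\iint\alpha F|\cD\psi|^2 .
$$
By (\ref{Gint}) and (\ref{entin}), $\cH(0)\lesssim R^\beta\ell$. The function $\psi$ is smooth with bounded Hessian, so (\ref{CS}) and (\ref{Hthm}) give
\begin{align}\label{HX}
\Big|\int(f(t)-f_{in})\psi\Big|^2\le X(t)\int_0^tD,\qquad\cH(t)+\frac12\int_0^tD\le\cH(0)+\frac12X(t).
\end{align}
Inequality (\ref{young}) with $g=r/(r+|w|)$, together with (\ref{Gint}) and $\beta<1$, yields
\begin{align}\label{U}
\int\frac{f(w)}{r+|w|}\,dw\lesssim\frac{\cH+r^\beta}{r}\qquad(r\ge R).
\end{align}
Put $|v|_*:=\min(|v|,\lambda^k)$ and $g:=b\zeta^4\Phi\,(|v|_*/R)^{\beta-3}$. On the support of $\zeta$ we have $\sigma\ge\eps|v|_*$. Hence (\ref{pair}) and (\ref{U}) imply
$$
X'\lesssim(1+R^{-\beta}\cH)\,\eps^{-2}R^{\beta-3}\int fg .
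$$
By (\ref{young}), the convexity of the exponential, and (\ref{Gint}),
$$
\int fg\le\cH+\int_{|v|\ge4R}(|v|_*/R)^{\beta-3}Ge^{b\zeta^4\Phi}\lesssim\cH+R^\beta .
$$
Therefore $X'\lesssim\eps^{-2}R^{-3}(\cH+R^\beta)^2$. As long as $X\le1$, (\ref{HX}) gives $\cH\lesssim R^\beta\ell$, and so $X\lesssim R^{2\beta-3}\ell^2\ll1$. Since $X$ is continuous, these bounds hold on all of $[0,\eps^2]$. Now (\ref{rough}) follows from (\ref{HX}), (\ref{U}) and (\ref{Rell}).
\end{proof}

In particular,
\begin{align}\label{rough2}
\int_0^{\eps^2}D(f)^{1/2}\,dt\pl\eps,\qquad\int\frac{f(t,w)}{1+|w|}\,dw\pl1 .
\end{align}
These two bounds show that little mass enters the region between the beams. Let
$$
B_*:=B\Big(0,\frac4{\lambda R}\Big),\qquad Z:=B(0,6R)\setminus\Big(B_*\cup\bigcup_{j\in W}\tfrac12B_j\Big).
$$

\begin{lemma}\label{lem:mass}
For $0\le t\le\eps^2$ and $j\in W$,
$$
\int_Zf(t)\pl\eps^2,\qquad\int_{B_j}f(t)=m_j+\tO(\eps),\qquad\int_{B_*}f(t)\lesssim R^{-\beta}.
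$$
\end{lemma}
\begin{proof}
Take a smooth $0\le\chi\le1$ with $\|\chi\|_{C^2}\pl1$ that equals $1$ on $Z$, is supported in $B(0,7R)$, and vanishes on $\frac78B_*$ and on $\frac14B_j$ for $j\in W$. On its support $\Phi^{-1}\pl\eps^2$, so (\ref{data1}) gives
\begin{align}\label{tiny}
f_{in}\le\eps^{10}\quad\text{on }\operatorname{supp}\chi .
\end{align}
Moreover $|\cD\chi^4|\pl\min(|z|,1)(\chi^2(v)+\chi^2(w))$, and hence
$$
\alpha|\cD\chi^4|^2\pl\frac{\chi^4(v)}{1+|w|}+\frac{\chi^4(w)}{1+|v|}.
$$
By (\ref{CS}) and (\ref{rough2}), the function $\mu(t):=\int f\chi^4$ satisfies $|\mu'|\pl(D\mu)^{1/2}$. Thus $\sqrt{\mu(t)}\pl\eps$, which is the first claim.

If $\varphi$ is smooth, supported in $B(0,7R)$, and $\|\varphi\|_{C^2}\pl1$, then $\alpha|\cD\varphi|^2\pl(1+|v|)^{-1}(1+|w|)^{-1}$. So $\int(f(t)-f_{in})\varphi=\tO(\eps)$. Apply this to $\chi_j$, and to a cut-off equal to $1$ on $B_*$ and supported in $\frac54B_*$. With (\ref{data2}) and the first claim, this proves the other two.
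\end{proof}

For $j\in W$ and $0\le\tau\le1$ we define the temperature of the $j$-th beam and its heating rate,
$$
V_j(\tau):=\frac1{3m_j\eps^2}\int f(\eps^2\tau,v)\chi_j(v)|v-x_j|^2\,dv,\qquad h_j(\tau):=\frac4{3m_j}\iint_{\frac12B_j\times B_j^c}\alpha F(\eps^2\tau).
$$
For $i\neq j$, let $h_{ij}$ be defined as $h_j$, with $B_i$ in place of $B_j^c$.

\begin{prop}\label{prop:energy}
For $j\in W$ and $0\le\tau\le1$,
\begin{gather}
V_j(0)=c_{j+2k}\rho_j^{2+2\delta}+\tO(\eps),\qquad V_j(\tau)=V_j(0)+\int_0^\tau h_j\,d\tau'+\tO(\eps),\label{energy}\\
h_j=\sum_{i\in W\setminus\{j\}}h_{ij}+O\big(R^{-\beta}\rho_j^{-1}+\ell^{-2}\big),\qquad h_{ij}\lesssim\frac{m_i}{\rho_i+\rho_j},\qquad h_j\lesssim1+\rho_j^{\beta-1}.\label{heating}
\end{gather}
\end{prop}
\begin{proof}
For $v\in\frac12B_j$ and $w\notin B_j$ we have $\alpha\lesssim(\rho_j+|w|)^{-1}$. Split the range of $w$ into the balls $B_i$ with $i\in W$, the ball $B_*$, a subset of $Z$, and $\{|w|\ge6R\}$. Then (\ref{heating}) follows from Lemma \ref{lem:mass} and (\ref{rough}). The value of $V_j(0)$ comes from the definition of the datum and (\ref{tiny}).

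Let $\varphi:=\chi_j|v-x_j|^2$ and $E(t):=\int f\varphi$, so that $E\pl1$. In (\ref{weak}) write $1=\kappa+(1-\kappa)$, with $0\le\kappa\le1$, $\kappa=0$ for $|z|\le\rho_j/200$ and $\kappa=1$ for $|z|\ge\rho_j/100$.

The field $\cD\varphi$ vanishes when both points are in $B_j$, and when both are outside $2B_j$. Hence $(1-\kappa)\cD\varphi$ is supported in $Z\times Z$. By Cauchy--Schwarz and Lemma \ref{lem:mass}, its contribution to $E'$ is $\tO(\eps^2D^{1/2})$.

The remaining part is given by (\ref{far}), in which $v\in2B_j$ and $\kappa\alpha\pl(1+|w|)^{-1}$. The points $v\notin\frac12B_j$ lie in $Z$ and contribute $\tO(\eps^2)$. For $v\in\frac12B_j$ the bracket in (\ref{far}) equals $4+\tO(|v-x_j|)$, and the second term contributes $\tO(E^{1/2})$. If $w\in B_j$ and $\kappa\ne0$, one of the two points is at distance at least $\rho_j/400$ from $x_j$. Such pairs contribute $\tO(E)$ by Chebyshev's inequality. If $w\notin B_j$, then $\kappa=1$. Altogether
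$$
E'(t)=3m_jh_j(t/\eps^2)+\tO\big(\eps^2+E^{1/2}+\eps^2D^{1/2}\big).
$$
Integrating and using (\ref{rough2}), we first obtain $E\pl\eps^2$ on $[0,\eps^2]$. With this bound the time integral of the error is $\tO(\eps^3)$, which proves (\ref{energy}).
\end{proof}

We can now remove the logarithmic loss, and obtain a bound for the entropy production with the sharp constant.

\begin{prop}\label{prop:sharp}
One has
$$
\int_0^{\eps^2}D(f)\,dt\le\frac32\sum_{j\in W}m_j\ln\frac{V_j(1)}{V_j(0)}+O(\ell^{-2}).
$$
\end{prop}
\begin{proof}
Let $f_1:=f(\eps^2)$ and $I:=B(0,5R)\setminus\bigcup_{j\in W}B_j$, so that $I\subset Z\cup B_*$. Define
$$
\widetilde G:=m_j\gamma_{\eps^2V_j(1)}(v-x_j)\ \text{ on }B_j,\ j\in W,\qquad\widetilde G:=\eps e^{\psi-L}\ \text{ on }I,\qquad\widetilde G:=f_{in}\ \text{ for }|v|\ge5R .
$$
From (\ref{Hthm}), the inequality $f_1\ln f_1\ge f_1\ln\widetilde G+f_1-\widetilde G$, conservation of mass, and the last bound in (\ref{rough}), we get
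$$
\int_0^{\eps^2}D\le\int\Big(f_{in}(\psi_0-\psi)-f_1(\ln\widetilde G-\psi)+\widetilde G-f_{in}\Big)\,dv+O(\ell^{-3}).
$$
The integrand vanishes for $|v|\ge5R$.

On $I$ we have $\ln\widetilde G-\psi\ge-\ell$ and $\widetilde G\le\eps$. On $Z$ we have $\psi_0\le\psi$ by (\ref{tiny}). So (\ref{entin}) and Lemma \ref{lem:mass} bound the integral over $I$ by $CR^{-\beta}\ell+\tO(\eps)\lesssim\ell^{-2}$.

On $B_j$ we have $\psi=L$. Put $A_j(\tau):=\ln m_j-\frac32\ln(2\pi\eps^2V_j(\tau))-L$, which is $\tO(1)$ by Proposition \ref{prop:energy}. By the form of the datum, Lemma \ref{lem:mass} and the definition of $V_j(1)$,
\begin{gather*}
\int_{B_j}f_{in}(\psi_0-L)=m_j\Big(A_j(0)-\frac32\Big)+\tO(\eps),\qquad\int_{B_j}(\widetilde G-f_{in})\le\tO(\eps),\\
\int_{B_j}f_1(\ln\widetilde G-L)\ge m_j\Big(A_j(1)-\frac32\Big)+\tO(\eps).
\end{gather*}
It remains to sum over $j\in W$.
\end{proof}

\section{The temperature system}\label{sec:ode}
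Let $N$ be a standard real Gaussian variable. For a positive sequence $V=(V_j)_{j\in\Z}$ define
\begin{align}\label{Gamma}
\Gamma_j:=\mathbb E\,\eta_j\Big(\frac{\sqrt{V_j+V_{j+1}}}{\rho_{j+1}^{1+\delta}}\,N\Big),
\end{align}
\begin{align}\label{P}
P_j(V):=\frac43\Big(\frac{m_{j-1}}{d_{j-1}}\Gamma_{j-1}+\frac{m_{j+1}}{d_j}\Gamma_j+\sum_{i\ne j}\frac{m_i}{|x_i-x_j|}\Big).
\end{align}
The series, which runs over $i\in\Z$, converges because $0<\beta<1$.

\begin{theo}\label{theo:ode}
Let $s_n\to0$ and $k_n\ge1/s_n$. Let $f^n$ be H-solutions for the potentials (\ref{Lambda}) with $s=s_n$ and data $f^{c^n}_{in}$. Let $V_j^n$ be their temperatures after the rescaling (\ref{rescale}) with $k=k_n$. Then, along a subsequence, $V^n_j\to V_j$ uniformly on $[0,1]$ for every $j\in\Z$, and
\begin{align}\label{ode}
V_j'=P_j(V),\qquad V_j(0)=\rho_j^{2+2\delta}\lim_nc^n_{j+2k_n}.
\end{align}
\end{theo}
\begin{proof}
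Each $j$ belongs to $W$ for large $n$. By Proposition \ref{prop:energy} we may assume that $V_j^n\to V_j$ uniformly, with $V_j$ Lipschitz and nondecreasing, that $V_j(0)>0$ is as stated, and that $h^n_j\rightharpoonup V_j'$ weakly-$*$ in $L^\infty(0,1)$. The same proposition gives
$$
m_j\ln\frac{V^n_j(1)}{V^n_j(0)}\le m_j\ln\Big(1+C\,\frac{1+\rho_j^{\beta-1}}{\rho_j^{2+2\delta}}\Big)\qquad(j\in W),
$$
and the right side is summable over $j\in\Z$. Set $D_n(\tau):=\eps^2D(f^n(\eps^2\tau))$, where $\eps=\eps_n$. Proposition \ref{prop:sharp} implies
\begin{align}\label{upper}
\limsup_n\int_0^1D_n\,d\tau\le\frac32\sum_{j\in\Z}m_j\ln\frac{V_j(1)}{V_j(0)}<\infty .
\end{align}
We prove a matching lower bound at each fixed time.

\emph{Step 1: the beams are Maxwellian.} Fix $\tau$ and a subsequence along which $D_n(\tau)$ is bounded. The densities
$$
g_j^n(x):=m_j^{-1}\eps^3\,(f^n\mathbf 1_{B_j})(\eps^2\tau,x_j+\eps x)
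$$
have mass tending to $1$ and second moment at most $3V_j^n(\tau)$. After a further extraction, each of them converges narrowly to a probability measure $g_j$. Let $\Xi\in C_c^\infty(\{x\ne y\};\R^3)$ and $\xi(v,w):=\eps\,\Xi\big(\frac{v-x_j}\eps,\frac{w-x_j}\eps\big)$. On the support of $\xi$ we have $1/\alpha\le|z|\le C\eps$. Hence
\begin{align*}
m_j^2\Big|\iint g^n_j(x)g_j^n(y)\,\tn\cdot(\Pi\Xi)\Big|&=\Big|\iint\sqrt F\cJ\cdot\xi\Big|\\
&\le(2D)^{1/2}\Big(\iint\frac{F|\xi|^2}\alpha\Big)^{1/2}\le C_{\Xi,j}\big(\eps D_n(\tau)\big)^{1/2}\to0 .
\end{align*}
By Lemma \ref{lem:max} and the bound on the second moment,
\begin{align}\label{theta}
g_j=\gamma_{\theta_j}(\cdot-a_j),\qquad\theta_j+\tfrac13|a_j|^2\le V_j(\tau).
\end{align}

\emph{Step 2: the entropy produced between the beams.} Let $i\ne j$. By (\ref{nonres}) and (\ref{Lambda}), the value of $\alpha$ at $(v,w)=(x_i+\eps x,x_j+\eps y)$ converges, locally uniformly in $(x,y)$, to a function $\alpha_{ij}$ of $(x-y)\cdot e$. This function is the constant $|x_i-x_j|^{-1}$ if $|i-j|>1$, while
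$$
\alpha_{j,j+1}=d_j^{-1}\Big(1+\eta_j\big((x-y)\cdot e/\rho_{j+1}^{1+\delta}\big)\Big).
$$
Let $\bar\alpha_{ij}=\bar\alpha_{ji}$ be the average of $\alpha_{ij}$ against $g_i\otimes g_j$. Since $\alpha$ is bounded on $B_i\times B_j$, (\ref{heating}) and dominated convergence give
$$
h_j^n(\tau)\to\bar h_j:=\frac43\sum_{i\ne j}m_i\bar\alpha_{ij}\ \ge\ \frac{m_{j+1}}{d_j}.
$$
Under $g_j\otimes g_{j+1}$, the variable $(x-y)\cdot e$ has the law of $(a_j-a_{j+1})\cdot e+\sqrt{\theta_j+\theta_{j+1}}\,N$. The functions $\eta_j$ are Lipschitz, so (\ref{theta}) implies
\begin{align}\label{lip}
|\bar h_j-P_j(V(\tau))|^2\le C_j\sum_{|i-j|\le1}\big(V_i(\tau)-\theta_i\big).
\end{align}

In (\ref{Dvar}) take $\xi$ to be a finite sum, over ordered pairs $i\ne j$, of fields $\eps^{-1}\Xi_{ij}\big(\frac{v-x_i}\eps,\frac{w-x_j}\eps\big)$ with $\Xi_{ij}\in C_c^\infty(\R^6;\R^3)$. They have disjoint supports for large $n$, and we obtain
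$$
\liminf_nD_n(\tau)\ge\sum m_im_j\iint\alpha_{ij}\Big(-(\na_x-\na_y)\cdot\big(\Pi(e)\Xi_{ij}\big)-\frac12|\Xi_{ij}|^2\Big)\,dg_i(x)\,dg_j(y).
$$
By approximation we may choose $\Xi_{ij}=-\Pi(e)\big(L_i(x-a_i)-L_j(y-a_j)\big)$ with arbitrary numbers $L_i>0$. The components of $x$ and $y$ orthogonal to $e$ are independent of $(x-y)\cdot e$. The double integral therefore equals
$$
\bar\alpha_{ij}\big(2L_i-L_i^2\theta_i+2L_j-L_j^2\theta_j\big).
$$
Since $D_n(\tau)$ is bounded, it follows that every $\theta_j$ is positive. Choosing $L_j=1/\theta_j$ and exhausting all pairs, we get
\begin{align}\label{lower}
\liminf_nD_n(\tau)\ge\frac32\sum_{j\in\Z}\frac{m_j\bar h_j}{\theta_j}.
\end{align}

\emph{Step 3: conclusion.} Fix $j$ and a finite set $S\supset\{j-1,j,j+1\}$, and put
$$
e_n(\tau):=D_n(\tau)-\frac32\sum_{i\in S}\frac{m_ih^n_i(\tau)}{V_i(\tau)}.
$$
Along any subsequence as in Steps 1 and 2, inequalities (\ref{lower}), (\ref{theta}) and (\ref{lip}) give
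$$
\liminf_ne_n(\tau)\ge\frac32\sum_{i\in S}m_i\bar h_i\Big(\frac1{\theta_i}-\frac1{V_i(\tau)}\Big)\ge b_j|\bar h_j-P_j(V(\tau))|^2,
$$
where $b_j>0$ does not depend on $\tau$ or $S$. Along a subsequence with $D_n(\tau)\to\infty$ we have $e_n(\tau)\to\infty$. Thus the whole sequence satisfies, for every $\tau$,
$$
\liminf_n\Big(e_n(\tau)-b_j|h^n_j(\tau)-P_j(V(\tau))|^2\Big)\ge0 .
$$
The expression in parentheses is bounded below uniformly in $n$ and $\tau$. Also $\int_0^1h^n_i/V_i\to\ln(V_i(1)/V_i(0))$. Fatou's lemma and (\ref{upper}) yield
$$
b_j\limsup_n\int_0^1|h_j^n-P_j(V)|^2\,d\tau\le\limsup_n\int_0^1e_n\,d\tau\le\frac32\sum_{i\notin S}m_i\ln\frac{V_i(1)}{V_i(0)}.
$$
Letting $S$ increase to $\Z$, we find that $h_j^n\to P_j(V)$ in $L^2(0,1)$. This proves (\ref{ode}).
\end{proof}

\section{The switching argument}\label{sec:switch}
Consecutive stages have time scales in the ratio
$$
\Theta:=\lambda^{3+2\delta-\beta}\in[\lambda^2,\lambda^3].
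$$
Let $p_0:=\mathbb P(\sqrt2|N|\le\frac12)$ and $\tau_*:=2/(p_0\lambda^5)$. For large $\lambda$ we have $2\tau_*\le\Theta\tau_*\le1$. In the next lemma $V_1$ and $V_0$ are the temperatures of the heavy and the light beam of one stage, and $V_{-1}$ is that of the heavy beam of the next stage.

\begin{lemma}\label{lem:switch}
Assume that $\lambda^{1-\beta}\ge2$ and that $\lambda$ exceeds a suitable absolute constant. Let $V$ be a positive solution of $V'=P(V)$ on $[0,1]$ with $V_0(0)\le2\lambda^8$.
\begin{itemize}
\item[(a)] If $V_1\le1$ on $[0,\tau_*]$, then $V_{-1}(2\tau_*)\ge2\lambda^{11}$.
\item[(b)] If $V_1(2\tau_*/\Theta)\ge\lambda^8$ and $V_0(0),V_{-1}(0)\le\lambda^{-1}$, then $V_{-1}\le\lambda^{-1/2}$ on $[0,\Theta\tau_*]$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof all constants are absolute. Every $V_j$ is increasing. Since $\lambda^{1-\beta}\ge2$ and $\lambda^\beta\ge3$, the series in (\ref{P}) is $O(1)$ for $j=0$ and $j=-1$. Using $\Gamma_{-2}\le\lambda^5$, we obtain
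\begin{align}\label{two}
\tfrac23\Gamma_0\le V_0'\le C(\Gamma_0+\Gamma_{-1}+1),\qquad\lambda^{-5}\Gamma_{-1}\le V_{-1}'\le C(\Gamma_{-1}+\lambda).
\end{align}
Write $X:=V_0+V_1$ and $Y:=V_{-1}+V_0$. From (\ref{Gamma}),
\begin{align*}
&\Gamma_0\le\lambda^5\min(1,X^{-1/2}),&&\Gamma_0\ge p_0\lambda^5\ \text{ if }X\le2,\\
&\Gamma_{-1}\le\lambda^{30}e^{-1/(2Y)},&&\Gamma_{-1}\ge C^{-1}\lambda^{30}Y^{-1/2}\ \text{ if }Y\ge1 .
\end{align*}

(a) If $V_0(\tau_*)\le1$, then $X\le2$ on $[0,\tau_*]$, and (\ref{two}) gives $V_0(\tau_*)\ge\frac43$, which is absurd. Hence $Y\ge1$ from time $\tau_*$ on. Suppose that $V_{-1}(2\tau_*)<2\lambda^{11}$. By (\ref{two}),
$$
\int_0^{2\tau_*}\Gamma_{-1}\,d\tau\le2\lambda^{16},\qquad\text{and therefore}\qquad Y(2\tau_*)\le C\lambda^{16}.
$$
It follows that $\int_{\tau_*}^{2\tau_*}\Gamma_{-1}\ge C^{-1}\lambda^{22}\tau_*\ge C^{-1}\lambda^{17}$. This is a contradiction for large $\lambda$.

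(b) We have $\Gamma_0\le\lambda$ after time $2\tau_*/\Theta$, and $\Theta\tau_*\le C\lambda^{-2}$. Thus
$$
\int_0^{\Theta\tau_*}\Gamma_0\,d\tau\le2\lambda^5\tau_*/\Theta+\lambda\Theta\tau_*\le C\lambda^{-1}.
$$
As long as $Y\le\lambda^{-1/2}$ we have $\Gamma_{-1}\le\lambda^{30}e^{-\sqrt\lambda/2}\le1$, and then (\ref{two}) gives $Y\le C\lambda^{-1}$ for $\tau\le\Theta\tau_*$. By continuity, $Y$ stays below $\lambda^{-1/2}$ on $[0,\Theta\tau_*]$.
\end{proof}

We return to the original variables. Let $t_k:=s^2\Theta^{-k}$, and let
$$
u_k(\tau):=\frac1{3m_{2k+1}\sigma_{2k+1}^2}\int f(\tau t_k,v)\,\chi_{2k+1}(v)\,|v-x_{2k+1}|^2\,dv
$$
be the normalized temperature of the heavy beam of stage $k$. We call stage $k$ \emph{cold} if $u_k\le1$ on $[0,\tau_*]$, and \emph{hot} if $u_k(2\tau_*/\Theta)\ge\lambda^8$.

\begin{prop}\label{prop:switch}
There is $s_0>0$ such that the following holds for $s\le s_0$, $k\ge1/s$, every sequence $c$ as in Section \ref{sec:chain}, and every H-solution with datum $f^c_{in}$.
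\begin{itemize}
\item[(i)] If $c_{2k+1}=2\lambda^8$, then stage $k$ is hot.
\item[(ii)] If stage $k$ is cold, then stage $k-1$ is hot.
\item[(iii)] If stage $k$ is hot and $c_{2k}=c_{2k-1}=\lambda^{-4}$, then stage $k-1$ is cold.
\end{itemize}
\end{prop}
\begin{proof}
Otherwise one of the three statements fails along a sequence as in Theorem \ref{theo:ode}. In the notation of that theorem,
$$
u_{k_n}(\tau)=V^n_1(\tau),\qquad u_{k_n-1}(\tau)=\lambda^{-2-2\delta}V^n_{-1}(\Theta\tau),\qquad1\le\lambda^{2+2\delta}\le\lambda^3 .
$$
The hypotheses are non-strict inequalities, so they pass to the limit $V$.

In case (i), $V_1\ge V_1(0)=2\lambda^8$. In case (ii), Lemma \ref{lem:switch}(a) gives $\lim_nu_{k_n-1}(2\tau_*/\Theta)\ge2\lambda^8$. In case (iii), Lemma \ref{lem:switch}(b) gives $\limsup_n\sup_{[0,\tau_*]}u_{k_n-1}\le\lambda^{-1/2}$. In each case the conclusion holds for large $n$, a contradiction.
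\end{proof}

The following statement, together with (\ref{Lambda}) and Lemma \ref{lem:data}, proves Theorem \ref{main}, because $t_k\to0$.

\begin{theo}
Let $s\le s_0$, and let $f_{in}$ be the datum $f^c_{in}$ with $c_j=\lambda^{-4}$ for all $j$. For every $k\ge1/s$ and every $y\in(1,\lambda^8)$ there is a global H-solution with datum $f_{in}$ such that $u_k(2\tau_*/\Theta)=y$.
\end{theo}
\begin{proof}
Write $\mathcal U(f):=u_k(2\tau_*/\Theta)$. This is the integral of $f$, at a fixed time, against a fixed function in $C_c^\infty$.

Let $n>k$ with $n-k$ even. For $0\le\vartheta\le1$, let $f^{n,\vartheta}_{in}$ be the datum with
$$
c_{2n+1}=2(1-\vartheta)\lambda^8+\vartheta\lambda^{-4},\qquad c_{2n+3}=2\vartheta\lambda^8+(1-\vartheta)\lambda^{-4},
$$
and $c_j=\lambda^{-4}$ for all other $j$. We apply Proposition \ref{prop:switch} repeatedly. If $\vartheta=0$, then for every H-solution stage $n$ is hot, stage $n-1$ is cold, and so on. Stage $k$ is then hot, and $\mathcal U\ge\lambda^8$. If $\vartheta=1$, the alternation starts from the hot stage $n+1$. Stage $k$ is then cold, and $\mathcal U\le1$.

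Let $f^{n,\vartheta,\nu}$ solve (\ref{reg}) with datum $f_{in}^{n,\vartheta}$. By Lemma \ref{lem:comp} and the previous paragraph, there is $\nu_n\le1/n$ such that
$$
\mathcal U(f^{n,1,\nu_n})<y<\mathcal U(f^{n,0,\nu_n}).
$$
The map $\vartheta\mapsto\mathcal U(f^{n,\vartheta,\nu_n})$ is continuous, so it takes the value $y$ at some $\vartheta_n$.

The data $f^{n,\vartheta_n}_{in}$ coincide with $f_{in}$ outside $B(0,2\lambda^{-n})$, and they are bounded in $L^p$ by Lemma \ref{lem:data}. Hence they converge to $f_{in}$ in $L^1_2$, and their entropies converge to $H(f_{in})$. By Lemma \ref{lem:comp}, a subsequence of $f^{n,\vartheta_n,\nu_n}$ converges to an H-solution $f$ with datum $f_{in}$, and $\mathcal U(f)=y$.
\end{proof}

\end{document}
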